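\documentclass[a4paper,11pt]{article}
\title{A short proof of the structure theorem for $(2P_3,C_4,C_6)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent{\em Proof of Claim~\theclaim.}}{~$\blacklozenge$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a series of two papers, Penev determined all $(2P_3,C_4,C_6)$-free graphs without simplicial vertices. We give a short, self-contained proof of this theorem, covering the cases treated in both papers. The main idea is to ask whether every 5-hole is dominating. If one is not, then a fixed eight-vertex subgraph controls the whole graph. If all are, then the graph is either a ring or is described by a laminar family of subsets of one clique. We also recover the bounds on clique-width, and hence the polynomial-time solvability of \textsc{Graph Coloring} in this class.
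\end{abstract}

\section{Introduction}

We consider finite simple graphs with at least one vertex. We write $P_k$ and $C_k$ for the $k$-vertex path and cycle, and $2P_3$ for the disjoint union of two copies of $P_3$. A graph is {\em $(H_1,\dots,H_k)$-free} if it has no induced subgraph isomorphic to any $H_i$. A {\em hole} is an induced cycle of length at least four, and a vertex is {\em simplicial} if its neighbors are pairwise adjacent. A hole of length eight or more contains an induced $2P_3$, so a $(2P_3,C_4,C_6)$-free graph can only have holes of length five and seven.

Penev~\cite[Theorems~7.1 and~7.2]{PartII} proved that, up to universal vertices, the $(2P_3,C_4,C_6)$-free graphs without simplicial vertices are the thickenings of finitely many small graphs, together with the 5-baskets, villas, mansions, and 5-crowns. She deduced that these graphs have bounded clique-width. Her proof has three parts. Graphs that contain an induced $C_7$ or an induced copy of a nine-vertex graph $T_0$ are the subject of~\cite{PartI}. The remaining graphs that contain an induced 3-pentagon are treated in~\cite{PartII} by taking a largest $t$-pentagon, then a maximal ``$t$-frame,'' and analyzing the frame and its attachments in forty-two claims. The 3-pentagon-free case is derived from a decomposition theorem of Boncompagni, Penev, and Vu\v{s}kovi\'c~\cite{BPV} and from results of~\cite{4K1}.

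Here we prove the whole theorem, in both directions (see Theorem~\ref{thm-main}). The only result that the proof takes from the literature is Dirac's theorem that a graph without holes has a simplicial vertex~\cite{Dirac}.

Let us mention some related work. The graphs with a 7-hole that occur in the theorem were first described by Foley, Fraser, Ho\`ang, Holmes, and LaMantia~\cite{Foley}, in the $4K_1$-free setting. Brandst\"adt and Ho\`ang~\cite{BH} showed that every 5-hole of a $(P_6,C_4)$-free graph without a clique-cutset is dominating, and Karthick and Maffray~\cite{KM} built on this. In our class the analogous statement can fail, and we determine the graphs in which it does. More recently, Huang, Zhou, and Chang~\cite{HZC} studied maximal blowups of $C_5$ in order to bound the chromatic number of $(P_7,C_4,C_6)$-free graphs. Wu~\cite{Wu} described the graphs in which all holes have length five and no vertex is complete to a hole; the latter condition excludes all mansions.

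\subsection{Proof sketch}

We may assume that there are no twins and no universal vertices. There are four cases.
\begin{enumerate}
\item {\em There is a 7-hole.} The neighbors of a vertex in the hole then determine all its other neighbors, which leaves finitely many graphs.
\item {\em There is no 7-hole, and some hole is not dominating.} Such a hole extends to a copy of $T_0$ minus a vertex. Sorting the vertices by their neighbors in a four-vertex path of this copy shows that the graph is a 5-basket, $T_0$, or $T_1$. Thus $T_0$ needs no separate treatment.
\item {\em All holes are dominating 5-holes, and there is a 3-pentagon.} The nonneighbors of its apex then form a clique, in which the other vertices have nested or disjoint neighborhoods. The partition of a villa or mansion can be read off from these neighborhoods. This replaces frames and their maximality arguments.
\item {\em All holes are dominating 5-holes, and there is no 3-pentagon.} A maximal ring is then the whole graph, and it is a 5-crown.
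\end{enumerate}

The theorem and the basic graphs are Penev's, and several of the individual forbidden subgraphs that we exhibit also appear in~\cite{PartI,PartII}. Case~1 is a compressed form of the usual analysis of a 7-hole~\cite{Foley,PartI}. Case~4 uses the familiar method of maximal rings~\cite{BPV,HZC,Wu}. The laminar family in case~3 is the standard representation of a trivially perfect graph~\cite{Golumbic}. The main savings come from the division into cases~2 and~3 and from the arguments for those two cases.

\subsection{Paper outline}

Sections~\ref{sec-terminology} and~\ref{sec-simple} contain notation and elementary facts. Section~\ref{sec-C7} deals with case~1, and section~\ref{sec-five} with cases~2--4; each of them begins by defining the relevant basic graphs. The structure theorem is stated and proved in section~\ref{sec-main}, and its consequences are derived in section~\ref{sec-cwd}.

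\section{Terminology and notation} \label{sec-terminology}

We write $u\sim v$ when $u$ and $v$ are adjacent, and we identify a set of vertices with the subgraph that it induces. For a vertex or set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$; put $N[S]=S\cup N(S)$ and $N_X(S)=N(S)\cap X$. Two disjoint sets are {\em complete} if all edges between them are present, and {\em anticomplete} if none is. Two sets {\em touch} if they meet or are joined by an edge. A vertex is {\em mixed} on a set if it has a neighbor and a nonneighbor there. Sets are {\em nested} if they form a chain under inclusion.

Paths are written as $xyz$, and holes as $(x_1,\dots,x_k)$. A {\em $k$-hole} is a hole of length $k$, and a hole $H$ of $G$ is {\em dominating} if $N[H]=V(G)$. A {\em 3-pentagon} $(a;b_1,b_2,b_3;c_1,c_2,c_3)$ is an induced subgraph whose edges are those of the triangle $\{c_1,c_2,c_3\}$ and of the three paths $ab_ic_i$; its {\em apex} is $a$.

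A vertex $v$ is {\em universal} if $N[v]=V(G)$, and distinct vertices $u,v$ are {\em twins} if $N[u]=N[v]$. Given an induced subgraph $H$ and $u\in H$, a {\em clone of $u$ in $H$} is a vertex $v\notin H$ with $N_H(v)=N[u]\cap H$. Replacing $u$ by a clone gives another copy of $H$. A {\em thickening} of a graph is obtained by substituting a nonempty clique for each vertex. The {\em anticomponents} of a graph are the subgraphs induced by the components of its complement; one with at least two vertices is {\em nontrivial}.

A graph is {\em reduced} if it is $(2P_3,C_4,C_6)$-free and has no simplicial vertex, no universal vertex, and no twins. We constantly use the fact that any two induced $P_3$'s of such a graph touch.

\section{A few simple propositions} \label{sec-simple}

The following rules are standard. In particular, (R4) and its proof come from~\cite{PartI}.

\begin{proposition} Every reduced graph $G$ satisfies the following.
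\begin{enumerate}[\rm({R}1)]
\item Two vertices that have two nonadjacent common neighbors are adjacent.
\item Two adjacent vertices outside a clique have nested neighborhoods in that clique.
\item If a set is anticomplete to an induced $P_3$, then its components are cliques.
\item If a set $S$ is disjoint from some hole and $N(S)$ is a clique, then $S=\emptyset$.
\item A vertex outside a 5-hole is either complete to it, or its neighbors in the hole are at most three consecutive vertices.
\end{enumerate}
\end{proposition}
\begin{proof}
A violation of (R1) or (R2) gives a 4-hole, and a violation of (R3) gives a $2P_3$. Rule (R5) follows from (R1). For (R4), suppose that $S\neq\emptyset$. The hole is not contained in the clique $N(S)$, so $G\setminus N(S)$ is disconnected. By (R3), one of its components is a clique. By (R2), a vertex of this component with the fewest neighbors in $N(S)$ is simplicial, a contradiction.
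\end{proof}

Given a 3-pentagon $(a;b_1,b_2,b_3;c_1,c_2,c_3)$ and a vertex $v$ outside it, put $I(v)=\{i\mid v\sim b_i\}$ and $J(v)=\{j\mid v\sim c_j\}$.

\begin{proposition} \label{prop-types} In a reduced graph, the following hold.
\begin{enumerate}[\rm(a)]
\item If $v\sim a$, then $J(v)=\emptyset$ or $J(v)=I(v)$.
\item If $v\not\sim a$, then $|I(v)|\leq1$; if moreover $I(v)=\{i\}$, then $J(v)\subseteq\{i\}$ or $J(v)=\{1,2,3\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (R1), $J(v)\neq\emptyset$ implies $I(v)\subseteq J(v)$. Also by (R1), $v\sim a$ implies $J(v)\subseteq I(v)$, and $v\not\sim a$ implies $|I(v)|\leq1$. Finally, if $v\not\sim a$, $I(v)=\{1\}$, and $2\in J(v)$, then $3\in J(v)$, since $(v,b_1,a,b_3,c_3,c_2)$ is not a hole.
\end{proof}

To check that the basic graphs belong to our class, we use a variant of an observation from~\cite{PartI}.

\begin{proposition} \label{prop-peel} In any graph, a vertex whose set of nonneighbors is $P_3$-free lies in no induced $2P_3$ or $C_6$.
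\end{proposition}
\begin{proof}
Each vertex of $2P_3$ or $C_6$ is anticomplete to an induced $P_3$.
\end{proof}

\section{$\boldsymbol{(2P_3,C_4,C_6)}$-free graphs that contain an induced $\boldsymbol{C_7}$} \label{sec-C7}

Let $H=(x_0,\dots,x_6)$ be a 7-hole, with indices in $\mathbb{Z}_7$. The {\em type} of a vertex $v\notin H$ is $\{i\mid v\sim x_i\}$. Put
\[
Y_i=\{i,i+1,i+4\},\qquad Z_i=\{i,i+1,i+2,i+3,i+4\},
\]
and let $y_i$ and $z_i$ denote vertices of these types. The family $\mathcal{M}$ consists of the graphs obtained from $H$ by adding a subset of $\{y_0,y_3,z_0,z_3,z_4\}$, or one of the sets $\{y_0,z_2\}$, $\{y_0,z_1,z_2\}$, $\{y_0,z_2,z_3\}$. The added vertices are pairwise adjacent, except that $y_0\not\sim z_2$.

The reflection $i\mapsto1-i$ fixes $Y_0$ and maps $Z_j$ to $Z_{4-j}$. So, up to symmetry, the table below lists all pairs $U,V$ of distinct types among the $Y_i$ and $Z_i$. We say that $U$ and $V$ {\em cross} if an element of $U\setminus V$ and an element of $V\setminus U$ are consecutive. This happens exactly in the last five rows.
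\[
\begin{array}{cc|ccc|l}
U&V&U\cap V&U\setminus V&V\setminus U&\text{conclusion}\\ \hline
Z_0&Z_1&1,2,3,4&0&5&u\sim v\\
Z_0&Z_3&0,3,4&1,2&5,6&u\sim v\\
Y_0&Y_3&0,4&1&3&u\sim v\\
Y_0&Z_0&0,1,4&\emptyset&2,3&u\sim v\\
Y_0&Z_1&1,4&0&2,3,5&u\sim v\\ \hline
Y_0&Z_2&4&0,1&2,3,5,6&u\not\sim v\\
Z_0&Z_2&2,3,4&0,1&5,6&\text{impossible: hole }(u,x_2,v,x_4)\\
Y_0&Y_1&1&0,4&2,5&\text{impossible: }ux_0x_6,\ vx_2x_3\text{ do not touch}\\
Y_0&Y_2&\emptyset&0,1,4&2,3,6&\text{impossible: hole }(u,x_0,x_6,v,x_3,x_4)\\
Y_0&Z_5&0,1&4&2,5,6&\text{impossible: hole }(u,x_0,v,x_2,x_3,x_4)
\end{array}
\]
The last column concerns vertices $u,v$ of types $U,V$ in a reduced graph. In the first five rows, $u\sim v$ by (R1). In the last five, $u\not\sim v$, because adjacent vertices of crossing types lie in a 4-hole.

\begin{proposition} \label{prop-M} The graphs in $\mathcal{M}$ are $(2P_3,C_4,C_6)$-free and have no simplicial or universal vertices.
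\end{proposition}
\begin{proof}
Every vertex clearly has a nonneighbor and two nonadjacent neighbors in $H$. To exclude $2P_3$ and $C_6$, use Proposition~\ref{prop-peel} to delete first the $z_i$ and then the $y_i$; only $H$ remains. No 4-hole has exactly one added vertex, since a type that contains $i-1$ and $i+1$ contains $i$. None consists of two adjacent added vertices and an edge of $H$, since their types do not cross. So a 4-hole would contain $y_0$ and $z_2$. But their common neighbors, namely $x_4$ and at most one of $z_1,z_3$, form a clique.
\end{proof}

\begin{lemma} \label{lemma-C7} Every reduced graph $G$ with a 7-hole $H$ is isomorphic to a graph in $\mathcal{M}$.
\end{lemma}
\begin{proof}
Let $v\notin H$ have a neighbor in $H$, and consider a maximal run of $r\geq1$ consecutive nonneighbors of $v$ in $H$. If $r\geq5$, then we may assume that $x_0\in N_H(v)\subseteq\{x_0,x_1\}$, and $vx_0x_6$ does not touch $x_2x_3x_4$. So $r\leq4$. The run then gives a hole of length $r+3$, and thus $r\in\{2,4\}$. It follows that $v$ is a clone of some $x_i$, or has type $Y_i$, $Z_i$, or $\mathbb{Z}_7$.

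In particular, every vertex outside any 7-hole has $0$, $3$, $5$, or $7$ neighbors in it. Replacing $x_i$ by a clone cannot change such a number by one, so a clone of $x_i$ is a twin of $x_i$. Hence there are no clones.

A vertex complete to $H$ is adjacent to all other vertices of $N(H)$, by (R1). Suppose that $G\setminus N[H]$ has a component $K$. By (R4), $N(K)$ contains nonadjacent vertices $u,v$, and by the table we may assume that their types are $Y_0,Z_2$. An induced path from $u$ to $v$ through $K$ now forms an even hole with $ux_4v$ or with $ux_1x_2v$, a contradiction. So $H$ is dominating. As $G$ has no universal vertex, all vertices outside $H$ have types $Y_i$ or $Z_i$. By (R1) and the table, two vertices of the same type would be twins, so each type occurs at most once.

Let $I$ and $J$ be the sets of indices of the types $Y_i$ and $Z_j$ that occur. By the table, distinct elements of $I$ differ by $\pm3$, so $|I|\leq2$. Moreover, no two elements of $J$ differ by $\pm2$, and $J\subseteq\{i,\dots,i+4\}$ for each $i\in I$. Up to rotation, there are three possibilities.
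\begin{itemize}
\item $I=\emptyset$. Then $J$ is stable in the cycle $(0,2,4,6,1,3,5)$, so it lies in a rotation of $\{0,3,4\}$.
\item $I=\{0,3\}$. Then $J\subseteq\{0,3,4\}$.
\item $I=\{0\}$. If $2\in J$, then $J$ is $\{2\}$, $\{1,2\}$, or $\{2,3\}$. Otherwise $J$ lies in $\{0,3,4\}$ or in its reflection $\{0,1,4\}$.
\end{itemize}
In each case, the adjacencies given by the table are those of a graph in $\mathcal{M}$.
\end{proof}

\section{$\boldsymbol{(2P_3,C_4,C_6,C_7)}$-free graphs} \label{sec-five}

\subsection{Basic graphs} \label{subsec-basic}

The graph $T_0$ consists of two anticomplete cliques $\{a_0,a_1\}$ and $\{c_1,c_2,c_3\}$, and four more vertices with
\[
N(b_0)=\{a_0,c_1\},\quad N(b_1)=\{a_1,c_1\},\quad N(b_2)=\{a_0,a_1,c_2\},\quad N(b_3)=\{a_0,a_1,c_3\}.
\]
Adding a vertex whose only nonneighbors are $b_3$ and $c_3$ gives $T_1$.

Next, let $t\geq3$, and let $A,B_1,\dots,B_t,C_1,\dots,C_t$ be disjoint nonempty cliques. Assume that $C_1\cup\dots\cup C_t$ is a clique anticomplete to $A$, and that $B_i$ is anticomplete to $B_j\cup C_j$ whenever $i\neq j$. A further clique $F$ {\em avoids $j$} if it is anticomplete to $B_j\cup C_j$ and complete to the other $2t-1$ cliques.
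\begin{itemize}
\item A {\em villa} consists of these $2t+1$ cliques, subject to the following for each $i$: $A$ is complete to $B_i$, and the sets $N_{C_i}(b)$, $b\in B_i$, are nonempty and nested, with union $C_i$.
\item A {\em mansion} consists of a villa in which some $B_j$ is complete to $C_j$, a nonempty clique $F$ that avoids $j$, and possibly empty cliques $X,Y$. Here $N[x]=X\cup A\cup B_j\cup F$ for $x\in X$, and $N[y]=Y\cup C_1\cup\dots\cup C_t\cup F$ for $y\in Y$.
\item A {\em 5-basket} consists of the $2t+1$ cliques with $t=3$, and a possibly empty clique $F$ that avoids some $j$. Here each $B_i$ is complete to $C_i$, the clique $A$ is complete to $B_2\cup B_3$, and the sets $N_{B_1}(a)$, $a\in A$, are nested, with union $B_1$.
\end{itemize}
A {\em 5-ring} is a graph partitioned into nonempty cliques $X_i$, $i\in\mathbb{Z}_5$, such that for each $i$ the sets $N[x]$, $x\in X_i$, are nested, with union $X_{i-1}\cup X_i\cup X_{i+1}$. It is a {\em 5-crown} if, after a rotation of indices, $X_1$ is complete to $X_2$ and $X_3$ is complete to $X_4$.

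\begin{proposition} \label{prop-basic} The graphs $T_0,T_1$ and all 5-baskets, villas, mansions, and 5-crowns are $(2P_3,C_4,C_6)$-free and have no simplicial or universal vertices. The graphs in the last four families are also $(C_7,T_0)$-free.
\end{proposition}
\begin{proof}
Suppose that a hole is covered by two anticomplete cliques and a stable set. Then it consists of two vertices of the stable set, joined by a path through each clique. We use this remark twice.

In $T_0$, any two of $b_0,\dots,b_3$ are joined by induced paths of length two through one clique and three through the other. So all holes of $T_0$ have length five. In an induced $2P_3$ of $T_0$, one path would meet $\{a_0,a_1\}$, say in $a_0$. The other would then be $b_1c_1c_2$ or $b_1c_1c_3$, but only two vertices are anticomplete to such a path. The extra vertex of $T_1$ lies in no induced $2P_3$ or $C_6$, by Proposition~\ref{prop-peel}. It lies in no 4-hole, since its common neighbors with $b_3$ form a clique, as do those with $c_3$. Clearly, neither graph has a simplicial or universal vertex.

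Now let $Q$ belong to one of the four families. For a 5-crown, put $A^*=X_4$ and $C^*=X_1\cup X_2$. Otherwise put $A^*=A\cup X$ and $C^*=C_1\cup\dots\cup C_t\cup Y$, where absent sets are empty. Then $A^*,C^*$ are anticomplete cliques. With $S=V(Q)\setminus(A^*\cup C^*)$, the definitions give the following.
\begin{enumerate}[(i)]
\item Each vertex of $A^*$ has two nonadjacent neighbors in $S$. Each vertex of $S$ has a neighbor in $A^*$ and is mixed on $C^*$. For $c\in C^*$, the set $N_S(c)$ is a nonempty clique.
\item Adjacent vertices that are both in $A^*$, or both in $S$, have nested closed neighborhoods.
\end{enumerate}
By (i), no vertex is simplicial or universal. By (ii), a hole meets each of $A^*$ and $S$ in a stable set. So it has two vertices in $S$, one in $A^*$, and, by (i), two in $C^*$; its length is five. Every edge of $T_0$ lies in a hole. Hence an induced $T_0$ in $Q$ would have just one vertex in $A^*$, and that vertex would lie in all its holes. But no vertex is common to $(a_0,b_0,c_1,b_1,a_1)$ and the two holes $(a_i,b_2,c_2,c_3,b_3)$.

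It remains to exclude $2P_3$. In a villa or mansion, use Proposition~\ref{prop-peel} to delete first $A\cup F$ and then $C^*$; the rest is $P_3$-free. The other two families have no stable set of size four, whereas $2P_3$ has one. Indeed, a 5-crown is covered by three cliques. In a 5-basket, such a set would meet each of the cliques $A\cup F$ and $B_i\cup C_i$, and hence two of the $B_i$. But each vertex of $A\cup F$ is complete to two of the three $B_i$.
\end{proof}

\subsection{Graphs with a hole that is not dominating}

\begin{lemma} \label{lemma-nondom} Let $G$ be a reduced $C_7$-free graph with a hole $H$ that is not dominating. Then $G$ is a 5-basket or a thickening of $T_0$ or $T_1$.
\end{lemma}
\begin{proof}
Recall that all holes of $G$ have length five. Write $H=(h_0,\dots,h_4)$.

\begin{claim} $G$ contains an induced copy $\Gamma$ of $T_0\setminus b_0$.
\end{claim}
\begin{claimproof}
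Let $K$ be a component of $G\setminus N[H]$. By (R4), there are nonadjacent $x,y\in N(K)$. Join them by an induced path $P$ through $K$. Both $x$ and $y$ have neighbors in $H$, and every induced path between them through $H$ forms a hole with $P$.

Suppose that $P$ has length at least three. Its first three vertices touch every $P_3$ of $H$, so by (R5), $x$ has at least three neighbors in $H$. The same holds for $y$. By (R1) and symmetry, $x,y$ are clones in $H$ of $h_1,h_4$ or of $h_2,h_3$. Then $xh_2h_3y$ or $xh_1h_0h_4y$, respectively, forms a hole of length at least six with $P$.

So $P=xky$, and by (R1), $N_H(x)$ and $N_H(y)$ are disjoint arcs of $H$. A gap between these arcs has at most two vertices, since $P$ touches every $P_3$ of $H$. A nonempty gap would therefore lie on an induced path of length at least four from $x$ to $y$ through $H$, which is impossible. Thus the arcs partition $H$, say with $|N_H(x)|=3$. Take $a_1b_1c_1=xky$, and label $H$ as $(a_0,b_2,c_2,c_3,b_3)$ so that $x$ is a clone of $a_0$.
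\end{claimproof}

Put $T=\{b_2,c_2,c_3,b_3\}$. For $j\in\{2,3\}$, let $F_j$ be the set of vertices outside $\Gamma$ whose nonneighbors in $\Gamma$ are exactly $b_j$ and $c_j$. We apply Proposition~\ref{prop-types} to the 3-pentagon $\Gamma\setminus a_0$.

\begin{claim} \label{claim-mixed} Every vertex $v\notin\Gamma$ that is mixed on $\{b_2,b_3\}$ or on $\{c_2,c_3\}$ lies in $F_2\cup F_3$.
\end{claim}
\begin{claimproof}
We first show that $v$ lies in $F_2\cup F_3$ or is a clone in $\Gamma$ of a vertex of $T$. Suppose that $v$ is not mixed on $\{b_2,b_3\}$. By (R1) and symmetry, $N_T(v)=\{c_2\}$ and $v\not\sim a_0,a_1$. Then $v\not\sim b_1$ by Proposition~\ref{prop-types}, and $vc_2c_3$ does not touch $a_0a_1b_1$, a contradiction.

So we may assume that $v\sim b_2$ and $v\not\sim b_3$. If $v\sim c_3$, then $v\not\sim a_0,a_1$ by (R1), and $v$ is a clone of $c_2$ by Proposition~\ref{prop-types}. Now let $v\not\sim c_3$.
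\begin{itemize}
\item We have $v\sim a_0$. Otherwise $v$ and the induced path $b_2a_0b_3c_3c_1b_1$ contain an induced $2P_3$ or a hole of length at least six.
\item We have $v\sim c_2$. Otherwise $J(v)=\emptyset$. As $va_0b_3$ touches $b_1c_1c_2$, we get $v\sim b_1$ and the hole $(v,a_0,b_3,c_3,c_1,b_1)$.
\item We have $v\sim a_1$. Otherwise $I(v)=J(v)=\{2\}$, and $(v,a_0,a_1,b_1,c_1,c_2)$ is a hole.
\end{itemize}
Hence $I(v)=J(v)$ is $\{2\}$ or $\{1,2\}$; that is, $v$ is a clone of $b_2$ or lies in $F_3$.

To exclude clones, we observe that a vertex $w\notin\Gamma$ has an odd number of neighbors in $T$ if and only if $N_{\Gamma\setminus T}(w)=\{c_1\}$. Indeed, each condition holds exactly for the clones of $c_2$ and $c_3$. For the first, this follows from the classification above. If the second holds, then $wc_1b_1$ touches $b_2a_0b_3$, so $w$ is mixed on $\{b_2,b_3\}$ by (R1), and the classification applies again.

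The observation holds for every copy of $\Gamma$. So replacing a vertex $u\in T$ by a clone changes the parity of $|N_T(w)|$ for no other vertex $w\notin\Gamma$. A clone of $u$ would therefore be a twin of $u$.
\end{claimproof}

Let $A$, $B$, $C$, $F_1$ be the sets of vertices outside $T$ whose neighborhoods in $T$ are $\{b_2,b_3\}$, $\emptyset$, $\{c_2,c_3\}$, $T$, respectively. Put $F=F_1\cup F_2\cup F_3$. By Claim~\ref{claim-mixed}, the sets $T,A,B,C,F$ partition $V(G)$. Note that $a_0,a_1\in A$, $b_1\in B$, and $c_1\in C$. By (R1), $A$ is anticomplete to $C$, and by (R3), the components of $B$ are cliques.

Moreover, $A\cup F$ is a clique. Indeed, $A\cup F_1$ is a clique by (R1). So is $F$, since any two of its vertices have $a_1$ and some $c_i$ as common neighbors. Finally, let $a\in A$ and $f\in F_2\cup F_3$. If $a\sim b_1$, then $a\sim f$ by (R1). Otherwise $a$ can replace $a_0$ in $\Gamma$, and $a\sim f$ by Claim~\ref{claim-mixed}.

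\begin{claim} $C$ is a clique, complete to $B$.
\end{claim}
\begin{claimproof}
We begin with the following statement.
\begin{quote}
$(*)$ Let $b\in B$ and $c\in C$ be adjacent, and let $b$ have a nonneighbor $a\in A$. Then $b$ and $c$ have the same neighbors in $C\setminus\{c\}$, and $N_B(b)\subseteq N(c)$.
\end{quote}
A vertex $w$ violating $(*)$ forms an induced $P_3$ with $b,c$. This path touches $b_2ab_3$, so $w\sim a$. But then $w\in B$, and $(w,b,c,c_2,b_2,a)$ is a hole. This proves $(*)$.

By $(*)$, the set $C'=N_C(b_1)$ is a clique anticomplete to $Y=C\setminus C'$. Suppose that a component $K$ of $B$ has a vertex $b$ with a neighbor in $C'$. We can choose $b$ with a nonneighbor in $A$: if $b$ is complete to $A$, then $b\sim b_1$ by (R1), and we take $b_1$ instead. Now $(*)$ shows that $b$, and then all of $K$, is complete to $C'$. Let $X$ be the union of the components of $B$ that have no neighbor in $C'$. It remains to show that $X=Y=\emptyset$.

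Suppose that $b\in B$ is adjacent to $y\in Y$. Then $b\not\sim c_1$ by (R1), so $b\in X$ and $b\not\sim b_1$. As $byc_2$ touches $b_1a_1b_3$, we get $b\sim a_1$ and the hole $(b,y,c_2,c_1,b_1,a_1)$. So $Y$ is anticomplete to $B$. It is also anticomplete to $F_j$ for $j\in\{2,3\}$, since an edge $yf$ would give the hole $(y,f,c_1,c_j)$. Thus $N(X)\subseteq A\cup F$ and $N(Y)\subseteq F_1\cup\{c_2,c_3\}$. Both are cliques, and (R4) applies.
\end{claimproof}

\begin{claim} Each vertex of $B$ has a neighbor in $A$. The set $B\cup C$ is complete to $F_2\cup F_3$ and anticomplete to $F_1$. At most one of $F_1,F_2,F_3$ is nonempty.
\end{claim}
\begin{claimproof}
Let $F'\supseteq F_2\cup F_3$ be the set of vertices of $F$ with a neighbor in $B\cup C$, and let $f\in F'$. We apply (R1) three times. If $f$ has a neighbor in $C$, then $f\sim b_1$, because $f\sim a_1$. So $f$ has a neighbor in $B$; as it is adjacent to $c_2$ or $c_3$, it is complete to $C$. Hence $f$ is adjacent to every vertex of $B$ that has a neighbor in $A$.

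For a component $K$ of $B$, put $K_0=K\setminus N(A)$. Then $N(K_0)$ lies in the clique $(K\setminus K_0)\cup C\cup F'$, so $K_0=\emptyset$ by (R4). Thus $F'$ is complete to $B\cup C$, and a vertex of $F'\cap F_1$ would be universal. Lastly, vertices $f_i\in F_i$ and $f_j\in F_j$ with $i\neq j$ would give the hole $(f_i,f_j,c_i,c_j)$.
\end{claimproof}

If $B$ is a clique, then by (R2), $G$ is a 5-basket with $B_1=B$, $C_1=C$, and $B_j=\{b_j\}$, $C_j=\{c_j\}$ for $j\in\{2,3\}$. Otherwise, consider any nonadjacent $b,b'\in B$. Each $x\in A\cup F_1$ is adjacent to at least one of them, since $b_2xb_3$ touches $bc_1b'$, and to at most one by (R1). So $F_1=\emptyset$, and nonadjacent vertices of $B$ have complementary, nonempty neighborhoods in $A$. Therefore $B$ has exactly two components, and vertices in the same component have the same neighbors in $A$. Thus $G$ is a thickening of $T_0$ if $F=\emptyset$, and of $T_1$ otherwise.
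\end{proof}

\subsection{Graphs with dominating holes that contain a 3-pentagon}

\begin{lemma} \label{lemma-villa} Let $G$ be a reduced $C_7$-free graph in which every hole is dominating. If $G$ contains a 3-pentagon $\Pi=(a;b_1,b_2,b_3;c_1,c_2,c_3)$, then $G$ is a villa or a mansion.
\end{lemma}
\begin{proof}
Put $C=V(G)\setminus N[a]$.

\begin{claim} $C$ is a clique.
\end{claim}
\begin{claimproof}
Call $v\in C\setminus\Pi$ {\em full} if $J(v)=\{1,2,3\}$. Suppose that two full vertices $v,v'$ are nonadjacent. For $\{i,j,k\}=\{1,2,3\}$, the path $vc_iv'$ touches $b_jab_k$; hence $|I(v)\cup I(v')|\geq2$. By Proposition~\ref{prop-types}, we may assume that $I(v)=\{1\}$ and $I(v')=\{2\}$. Then $(a,b_1,v,c_3,v',b_2)$ is a hole. So the full vertices form a clique, and it suffices to show that every $v\in C\setminus\Pi$ is full.

Since the three holes of $\Pi$ are dominating, Proposition~\ref{prop-types} leaves only one alternative: $I(v)=\emptyset$ and $|J(v)|=2$. By symmetry, we need only show that $D=\{v\notin\Pi\mid N_\Pi(v)=\{c_2,c_3\}\}$ is empty. Let $x\notin D\cup\Pi$ have a neighbor $v\in D$.

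If $x\not\sim a$, then $x\sim c_1$ by the above. As $vxc_1$ touches $b_2ab_3$, the vertex $x$ is adjacent to $b_2$ or $b_3$, and is therefore full.

If $x\sim a$, we claim that $x\sim c_2$. Otherwise $x\not\sim c_1$ by (R1), and $x\sim b_1$, since $(x,v,c_2,c_1,b_1,a)$ is not a hole. Then $J(x)=\emptyset$ by Proposition~\ref{prop-types}, and $x\not\sim b_3$, since $(x,v,c_3,b_3)$ is not a hole. But now $b_3$ has no neighbor in the hole $(x,v,c_2,c_1,b_1)$. So $x\sim c_2$, and likewise $x\sim c_3$. By Proposition~\ref{prop-types}, $x$ is complete to $\{b_2,c_2,c_3,b_3\}$.

By (R1), a vertex $x$ of the second kind is adjacent to all other vertices of both kinds. Thus $N(D)$ is a clique, and $D=\emptyset$ by (R4).
\end{claimproof}

Put $S=N(C)$, so that $a$ is complete to $S$. By (R1) and (R2), for distinct $s,s'\in S$,
\begin{equation} \label{eq-laminar}
\text{$N_C(s)$ and $N_C(s')$ are nested if $s\sim s'$, and disjoint otherwise.}
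\end{equation}
Partition $S$ into three sets: $W$ consists of the vertices complete to $C$, $B$ of those that are simplicial in $G[S]$, and $F$ of the rest. (A vertex of $W$ is adjacent to $b_1$ and $b_2$, so it is not in $B$.) Since $C\cup W$ is a clique and $G$ has no simplicial vertex,
\begin{equation} \label{eq-cover}
\text{every vertex of $C$ has a neighbor in $B\cup F$.}
\end{equation}
The components $B_1,\dots,B_t$ of $B$ are cliques. By~\eqref{eq-laminar}, the sets $C_i=N_C(B_i)$ are disjoint, and every $s\in S$ for which $N_C(s)$ is inclusion-minimal lies in $B$. Each of the disjoint sets $N_C(b_1),N_C(b_2),N_C(b_3)$ contains such a minimal set, so $t\geq3$. Put $Y=C\setminus(C_1\cup\dots\cup C_t)$. We have no further use for $\Pi$. From now on, $b_i$ denotes a vertex of $B_i$, and $c_i$ a neighbor of $b_i$ in $C_i$.

\begin{claim} After renumbering, $N_C(f)=C\setminus C_1$ for all $f\in F$. If $F\neq\emptyset$, then $B_1$ is complete to $C_1$.
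\end{claim}
\begin{claimproof}
Any $f\in F$ has nonadjacent neighbors $s,s'\in S$, and $N_C(s)\cup N_C(s')\subseteq N_C(f)$ by~\eqref{eq-laminar}. Again by~\eqref{eq-laminar}, the set $(S\cup C)\setminus N[f]$ is connected and anticomplete to $sfs'$. By (R3), it is a clique. Hence
\begin{equation} \label{eq-complement}
\text{$N_C(r)=C\setminus N_C(f)$ for every nonneighbor $r\in S$ of $f$.}
\end{equation}
Now choose $f\in F$ with $N_C(f)$ maximal. No $r\in B\cup F$ has $N_C(r)\supsetneq N_C(f)$, since such an $r$ would be adjacent to $s,s'$ and so lie in $F$. Thus each $r\in B\cup F$ satisfies either $N_C(r)\subseteq N_C(f)$ or $N_C(r)=C\setminus N_C(f)$. Vertices of the second kind exist by~\eqref{eq-cover}. Within $S$, they are adjacent exactly to one another and to $W$, so they form a component of $B$, say $B_1$. Every vertex of $F$ is then anticomplete to $B_1$, and~\eqref{eq-complement} completes the proof.
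\end{claimproof}

Consequently, $F$ is a clique, anticomplete to $B_1\cup C_1$ and complete to the rest of $S\cup C$. It remains to describe $Z=V(G)\setminus(S\cup C)$. Let $A$ be the set of vertices of $Z$ that are complete to $B$. Then $a\in A$, and $A\cup F\cup W$ is a clique by (R1).

If $z\in Z$ has neighbors $b_i,b_j$ with $i\neq j$, then $z$ is complete to every other $B_k$, because the hole $(z,b_i,c_i,c_j,b_j)$ is dominating. As $t\geq3$, repeating this argument gives $z\in A$. So $Z\setminus A$ is partitioned into the set $Z_0$ of vertices anticomplete to $B$ and the sets $Z_i=N_{Z\setminus A}(B_i)$, $1\leq i\leq t$.

For distinct $i,j,k\geq1$, the set $B_i\cup Z_i\cup Z_0$ is anticomplete to $b_jc_jc_k$. So, by (R3), $B_i\cup Z_i$ is a clique anticomplete to $Z_0$. An edge $zz'$ from $Z_i$ to $Z_j$ would give the hole $(z,b_i,c_i,c_j,b_j,z')$. Hence
\[
N(Z_0)\subseteq A\cup F\cup W\qquad\text{and}\qquad N(Z_i)\subseteq A\cup F\cup W\cup B_i.
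\]
By (R4), all of $Z_0,\dots,Z_t$ are empty, except possibly $X=Z_1$ when $F\neq\emptyset$. For $x\in X$ and $f\in F$, the path $xb_1c_1$ touches $b_2fb_3$, so $x\sim f$. Then $x$ is complete to $A\cup W$ by (R1), applied with $b_1$ and $f$. A vertex of $W$ would now be universal, so $W=\emptyset$.

If $F=\emptyset$, then $Y=\emptyset$ by~\eqref{eq-cover}, and $G$ is a villa. Otherwise $G$ is a mansion, with $j=1$.
\end{proof}

\subsection{Graphs with dominating holes that contain no 3-pentagon}

The first half of the next proof has close parallels in~\cite[Lemmas~4.1 and~4.2]{Wu}, and the $2P_3$ in its last paragraph is taken from~\cite{PartII}.

\begin{lemma} \label{lemma-crown} Let $G$ be a reduced $C_7$-free graph in which every hole is dominating. If $G$ contains no 3-pentagon, then $G$ is a 5-crown.
\end{lemma}
\begin{proof}
By Dirac's theorem, $G$ has a hole, necessarily of length five. So we can choose disjoint nonempty cliques $X_i$, $i\in\mathbb{Z}_5$, such that each vertex of $X_i$ has neighbors in both $X_{i-1}$ and $X_{i+1}$ and none in $X_{i\pm2}$. Choose them so that their union $R$ is maximal.

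Suppose that $x,x'\in X_0$ have incomparable closed neighborhoods in $R$. By (R2), we may assume that there is an induced path $pxx'p'$ with $p\in X_1$ and $p'\in X_4$. With an induced path from $p$ to $p'$ through $X_2\cup X_3$, it forms a hole of length at least six. It follows that $R$ is a 5-ring. Let $h_i$ and $\ell_i$ be vertices of $X_i$ with largest and smallest closed neighborhoods in $R$. Then $h_i$ is complete to $X_{i-1}\cup X_{i+1}$.

\begin{claim} \label{claim-ring} A vertex $v\notin R$ with two nonadjacent neighbors in $R$ is complete to $R$.
\end{claim}
\begin{claimproof}
Let $I$ be the set of indices $i$ such that $v$ has a neighbor in $X_i$. By (R1), $i-1,i+1\in I$ implies $v\sim h_i$. So, up to rotation, $I$ is $\mathbb{Z}_5$, $\{2,3\}$, or $\{4,0,1\}$. In the first case, $v$ is adjacent to every $h_i$, and hence to all of $R$ by (R1). In the second, nonadjacent neighbors $x\in X_2$ and $y\in X_3$ of $v$ give the hole $(v,x,h_1,h_0,h_4,y)$. In the third, $v$ has a nonneighbor $p\in X_0$, by the maximality of $R$. Shortest paths from $v$ to $p$ through $X_1$ and through $X_4$ form a hole. By symmetry, we may assume that they are $vxx'p$ and $vyp$, respectively. Then $(y;v,p,h_3;x,x',h_2)$ is a 3-pentagon.
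\end{claimproof}

The set $W$ of vertices complete to $R$ is a clique by (R1). Suppose that $G\setminus(R\cup W)$ has a component $K$. By (R4), $N_R(K)$ is not a clique. If $N_R(K)\subseteq X_2\cup X_3$, then a path through $K$ and a path $xh_1h_0h_4y$ form a hole of length at least six. So, by symmetry, $K$ has neighbors in two nonconsecutive cliques $X_i$. Two such neighbors and three of the $h_i$ form a hole $H=(g_0,\dots,g_4)$.

Take a shortest path through $K$ between nonadjacent vertices of $H$, say $g_1v_1\dots v_mg_4$. By Claim~\ref{claim-ring}, each $N_H(v_i)$ is a clique, so $m\geq2$. The cycle $(g_1,v_1,\dots,v_m,g_4,g_3,g_2)$ must have a chord, and minimality allows only $v_1g_2$ and $v_mg_3$. By symmetry, assume that $N_H(v_1)=\{g_1,g_2\}$. Since $v_2\not\sim g_1,g_2$, rule (R1) gives $v_2\not\sim g_0,g_3$. As $H$ is dominating, $v_2\sim g_4$, and $(g_4;g_0,g_3,v_2;g_1,g_2,v_1)$ is a 3-pentagon, a contradiction. Thus $V(G)=R\cup W$. Since $G$ has no universal vertex, $V(G)=R$.

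If $X_i$ is not complete to $X_{i+1}$, then $\ell_i\not\sim\ell_{i+1}$. So if none of the pairs $X_1X_2$, $X_2X_3$, $X_3X_4$ were complete, then $\ell_1h_1\ell_2$ and $\ell_3h_4\ell_4$ would form an induced $2P_3$. Hence one of any three consecutive pairs is complete. Assume that $X_0X_1$ is complete. Then either one of $X_2X_3$, $X_3X_4$ is complete, or both $X_1X_2$ and $X_4X_0$ are. In each case two disjoint pairs are complete, and $G$ is a 5-crown.
\end{proof}

\section{The main structural result} \label{sec-main}

Call a graph {\em basic} if it is a thickening of a graph in $\mathcal{M}\cup\{T_0,T_1\}$, or is a 5-basket, a villa, a mansion, or a 5-crown. The following combines Theorems~7.1 and~7.2 of~\cite{PartII}.

\begin{theorem}[Penev] \label{thm-main} The following conditions on a graph $G$ are equivalent:
\begin{enumerate}[\rm(a)]
\item $G$ is $(2P_3,C_4,C_6)$-free and has no simplicial vertex;
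\item $G$ has a unique nontrivial anticomponent, and it is basic;
\item $G$ arises from a basic graph by adding zero or more universal vertices.
\end{enumerate}
When they hold, $G$ is $(C_7,T_0)$-free if and only if the basic graph is a 5-basket, a villa, a mansion, or a 5-crown.
\end{theorem}
\begin{proof}
Assume (a). Then $G$ is not complete. Delete its universal vertices to obtain a graph $Q$, and keep one vertex from each class of twins of $Q$ to obtain $Q_0$. Neither step creates a simplicial or universal vertex, so $Q_0$ is reduced. By Lemmas~\ref{lemma-C7}, \ref{lemma-nondom}, \ref{lemma-villa}, and~\ref{lemma-crown}, $Q_0$ is basic. Thickenings of basic graphs are basic by the definitions, so $Q$ is basic, and (c) holds.

Propositions~\ref{prop-M} and~\ref{prop-basic} show that (c) implies (a), and they also give the last assertion, since none of $2P_3,C_4,C_6,C_7,T_0$ has a universal vertex. Finally, a basic graph has no trivial anticomponent, as it has no universal vertex. It does not have two nontrivial ones, as it is $C_4$-free. So it is its own unique anticomponent, and (b) is equivalent to (c).
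\end{proof}

\section{Clique-width and coloring} \label{sec-cwd}

The {\em clique-width} of a graph is the least number of labels with which it can be built using four operations: creating a labeled vertex, taking a disjoint union, joining all vertices with one label to all vertices with another, and renaming a label. For completeness, we derive the bounds of~\cite{PartII}; those for 5-baskets and 5-crowns go back to~\cite{4K1}.

\begin{corollary} \label{cor-cwd} A $(2P_3,C_4,C_6)$-free graph without simplicial vertices has clique-width at most $12$, and at most $5$ if it is also $(C_7,T_0)$-free.
\end{corollary}
\begin{proof}
A clique can be built with two labels. So two labels suffice for adding universal vertices, and a thickening of a graph on $k\geq2$ vertices can be built with $k$ labels, one on each clique. The graphs in $\mathcal{M}\cup\{T_0,T_1\}$ have at most $12$ vertices. By Theorem~\ref{thm-main}, it remains to build the other basic graphs with five labels.

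Let $K_1,K_2,K_3$ be disjoint cliques such that $K_1$ is anticomplete to $K_3$ and the vertices of $K_2$ have nested closed neighborhoods. We can build their union with label $i$ on $K_i$, adding one vertex at a time with a spare label. Indeed, process $K_2$ in order of increasing neighborhoods. Before adding a vertex of $K_2$, add its missing neighbors in $K_1\cup K_3$, each joined only to its own clique; then join the vertex to everything present. Add any remaining vertices last.

We start with $(K_1,K_2,K_3)=(X_4,X_0,X_1)$ for a 5-crown, and with $(A,B_1,C_1)$ otherwise. To {\em attach} $(U,V)$ means to build $U\cup V$ separately with label $4$ on $U$ and $5$ on $V$, take the disjoint union, join $1$ to $4$ and $3$ to $5$, and rename $4$ to $2$ and $5$ to $3$. Each pair attached below is covered by the previous paragraph (with $K_1=\emptyset$) or is a thickening of a graph on at most five vertices.
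\begin{itemize}
\item For a 5-crown, attach $(X_3,X_2)$. For a villa, attach $(B_i,C_i)$ for $2\leq i\leq t$.
\item For a 5-basket in which $F$ avoids $1$, attach $(B_2\cup B_3\cup F,\,C_2\cup C_3)$.
\item For any other 5-basket (with $X=Y=\emptyset$) or for a mansion, we may assume that $F$ avoids $t$. Attach $(B_i,C_i)$ for $2\leq i<t$, and attach $(\emptyset,Y)$. Add $F$ with label $4$, joined to $1,2,3$, and add $X$ with label $5$, joined to $1,4$. Rename $4$ to $2$ and $5$ to $1$, and attach $(B_t,C_t)$. \qedhere
\end{itemize}
\end{proof}

\begin{corollary} The chromatic number of a $(2P_3,C_4,C_6)$-free graph can be computed in polynomial time.
\end{corollary}
\begin{proof}
If $v$ is simplicial and is not the only vertex, then $\chi(G)=\max\{|N[v]|,\chi(G\setminus v)\}$. Deleting such vertices repeatedly leaves a graph of clique-width at most $12$, by Corollary~\ref{cor-cwd}. By a theorem of Rao~\cite{Rao}, the chromatic number is computable in polynomial time on any class of bounded clique-width.
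\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BPV} V.~Boncompagni, I.~Penev, and K.~Vu\v{s}kovi\'c. Clique-cutsets beyond chordal graphs. {\em Journal of Graph Theory}, 91:192--246, 2019.

\bibitem{BH} A.~Brandst\"adt and C.~T.~Ho\`ang. On clique separators, nearly chordal graphs, and the Maximum Weight Stable Set Problem. {\em Theoretical Computer Science}, 389:295--306, 2007.

\bibitem{Dirac} G.~A.~Dirac. On rigid circuit graphs. {\em Abhandlungen aus dem Mathematischen Seminar der Universit\"at Hamburg}, 25:71--76, 1961.

\bibitem{Foley} A.~M.~Foley, D.~J.~Fraser, C.~T.~Ho\`ang, K.~Holmes, and T.~P.~LaMantia. The intersection of two vertex coloring problems. {\em Graphs and Combinatorics}, 36:125--138, 2020.

\bibitem{Golumbic} M.~C.~Golumbic. Trivially perfect graphs. {\em Discrete Mathematics}, 24:105--107, 1978.

\bibitem{HZC} S.~Huang, Y.~Zhou, and Y.~Chang. The optimal chromatic bound for even-hole-free graphs without induced seven-vertex paths. arXiv:2602.04403, 2026.

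\bibitem{KM} T.~Karthick and F.~Maffray. Square-free graphs with no six-vertex induced path. {\em SIAM Journal on Discrete Mathematics}, 33:874--909, 2019.

\bibitem{4K1} I.~Penev. On the structure and clique-width of $(4K_1,C_4,C_6,C_7)$-free graphs. {\em Journal of Graph Theory}, 99:435--460, 2022.

\bibitem{PartI} I.~Penev. The class of $(2P_3,C_4,C_6)$-free graphs, part I: $(2P_3,C_4,C_6)$-free graphs that contain an induced $C_7$ or an induced $T_0$. arXiv:2511.10889, 2025.

\bibitem{PartII} I.~Penev. The class of $(2P_3,C_4,C_6)$-free graphs, part II: $(2P_3,C_4,C_6,C_7,T_0)$-free graphs. arXiv:2511.10895, 2025.

\bibitem{Rao} M.~Rao. MSOL partitioning problems on graphs of bounded treewidth and clique-width. {\em Theoretical Computer Science}, 377:260--267, 2007.

\bibitem{Wu} R.~Wu. The structure of 5-holed graphs without 5-centres. arXiv:2612.22302, 2026.

\end{thebibliography}
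}

\end{document}
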